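\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\bproof}{\paragraph{\bf Proof.}}
\newcommand{\eproof}{$~~~\square$\medskip}
\newcommand{\area}{\operatorname{area}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^3}

\begin{document}
\title{The growth of boundary slopes of immersed surfaces in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the boundary slopes of immersed essential surfaces of genus at most
$g$ in a compact orientable irreducible 3-manifold with torus boundary.
There are at most $9g^2+2g+C$ of them, with $C$ independent of the manifold.
For each hyperbolic manifold their number is asymptotic to $cg^2$, where
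$0<c\le 36\sqrt6/\pi^2$. For the figure eight knot $c=48/\pi^2$.
\end{abstract}

\section{Introduction.}

Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is a
torus. A compact, connected, orientable surface $F$ with non-empty boundary,
properly immersed in $M$, is {\it essential} if it is $\pi_1$-injective and
admits no proper homotopy into $\partial M$. It has {\it boundary slope}
$\alpha$ if all its boundary curves represent multiples of the primitive
class $\pm\alpha\in H_1(\partial M)$. For $g\ge1$, let $N_M(g)$ be the number
of boundary slopes of essential surfaces of genus at most $g$.

Hass, Rubinstein and Wang \cite{HRW} proved that $N_M(g)$ is finite. For
hyperbolic $M$ they gave a quadratic bound which does not depend on $M$, with
leading coefficient $4\sqrt3\,\pi\approx21.8$. Their method combines a length
estimate with a cusp area estimate, and both have since been made sharp, the
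first by Agol \cite{Ag} and Lackenby \cite{La}, the second by Gabai, Haraway,
Meyerhoff, Thurston and Yarmola \cite{GHMTY}. Together these results give the
coefficient $18\sqrt3/\pi\approx9.92$. For toroidal manifolds Zhang \cite{Zh}
found a cubic bound and Li, Qiu and Wang \cite{LQW} a quadratic one, each with
a coefficient depending on $M$. The following problem is raised in \cite{LQW}.

\begin{question}\label{q1}
Is there one quadratic function of $g$ which bounds $N_M(g)$ for all $M$?
\end{question}

In the other direction, examples of Baker \cite{Ba}, Oertel \cite{Oe} and
Maher \cite{Ma} were followed by a theorem of Baker and Cooper \cite{BC}: if
$M$ is hyperbolic, each non-zero class in some finite index subgroup of
$H_1(\partial M)$ is realized by an essential surface with two boundary
curves. So all slopes occur; see also \cite{PW} and \cite{CF}. These
statements contain no estimate of the genus.

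\begin{question}\label{q2}
For hyperbolic $M$, what genus is needed to realize a given slope, and how
fast does $N_M(g)$ really grow?
\end{question}

We answer the first question, and answer the second asymptotically.

\begin{enumerate}
\item There is an absolute constant $C$ such that
$N_M(g)\le 9g^2+2g+C$ for all $M$ and $g$ (Theorem~\ref{haken}).

\item If $M$ is hyperbolic, the leading coefficient can be lowered to
$36\sqrt6/\pi^2\approx8.93$, uniformly in $M$ (Theorem~\ref{hyp}). The gain
comes from a form of the Agol-Lackenby inequality which takes into account
the direction of a curve on the cusp (Theorem~\ref{dir}).

\item If $M$ is hyperbolic, there is a norm on $H_1(\partial M;\R)$ such that
the least genus of an essential surface with boundary slope $\alpha$ is
asymptotic to $\|\alpha\|$. Hence $N_M(g)/g^2$ has a positive limit
(Theorem~\ref{asym} and Corollary~\ref{count}).

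\item For the figure eight knot the least genus of the slope $p/q$ is
asymptotic to $\max(|p|/4,|q|)$, and the limit is $48/\pi^2\approx 4.86$
(Theorem~\ref{eight}).
\end{enumerate}

Thus the best universal leading coefficient lies between $48/\pi^2$ and $9$.
We do not determine it.

Section 2 fixes notation, and Section 3 contains the plane geometry needed to
count slopes. The upper bounds are proved in Sections 4 and 5, and the
asymptotic formula in Section 6. Section 7 treats the figure eight knot.
A compact 3-manifold is called {\it hyperbolic} if its interior has a complete
hyperbolic metric of finite volume.

\section{Preliminaries.}

Let $\alpha_0$ be the unique slope which vanishes in $H_1(M;\R)$. We use the
following observation from \cite{HRW}.

\begin{lemma}\label{genus}
Let $F$ be essential, of genus at most $g$, where $g\ge1$, and with boundary
slope $\alpha\ne\alpha_0$. Let its boundary curves represent
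$\pm m_1\alpha,\dots,\pm m_n\alpha$ with $m_i>0$, and put $m=\sum m_i$. Then
$|\chi(F)|\le gm$.
\end{lemma}

\bproof Since $\alpha\ne\alpha_0$ we have $n\ge2$, so
$|\chi(F)|\le 2g-2+n\le gn\le gm$. \eproof

Let $S$ be a hyperbolic manifold with interior $\HH/\Gamma$, and $T$ a
component of $\partial S$. Choose horocusps with disjoint embedded interiors,
so that every parabolic point carries a horoball. Arrange that $\{t\ge1\}$ in
the upper half-space covers the cusp at $T$. Then $H_1(T)$ is a lattice
$P\subset\C$. For distinct parabolic points $p,q$ whose horoballs are at
distance $d$, let $\lambda(p,q)=e^{d/2}\ge1$ be Penner's lambda length
\cite{Pe}. It takes finitely many values below any bound.

A {\it chart at $p$} is an isometry taking the horoball at $p$ to $\{t\ge1\}$.
If $p\in\Gamma\infty$ we require it to lie in $\Gamma$. Write $[q,r]_p\in\C$
for the vector from $q$ to $r$ in such a chart. Its modulus does not depend on
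the chart, and neither does the vector itself when $p\in\Gamma\infty$.

\begin{lemma}\label{lambda}
For distinct parabolic points $p,q,r,s$:
\begin{enumerate}
\item $|[q,r]_p|=\lambda(q,r)/(\lambda(p,q)\lambda(p,r))$;
\item $\lambda(p,r)\lambda(q,s)\le
\lambda(p,q)\lambda(r,s)+\lambda(p,s)\lambda(q,r)$;
\item if $p,q\in\Gamma\infty$, then $[q,r]_p\,[p,r]_q=-\zeta^2$, where
$|\zeta|=1/\lambda(p,q)$ and $\pm\zeta$ depends only on the $\Gamma$-orbit of
$\{p,q\}$.
\end{enumerate}
\end{lemma}

\bproof In a chart at $p$ the horoball at $q$ has diameter
$\lambda(p,q)^{-2}$. Horoballs of diameters $D,D'$ whose centers are $\delta$
apart have lambda length $\delta/\sqrt{DD'}$. This gives (1), and (2) is then
the triangle inequality. For (3) take $p=\infty$ and $q=\gamma\infty$. If $c$
is the lower left entry of $\gamma\in PSL(2,\C)$, then
$(r-q)(\gamma^{-1}r-\gamma^{-1}\infty)=-1/c^2$, so $\zeta=1/c$. Its modulus is
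given by (1). \eproof

In Sections 3 to 5 the cusp at $T$ is maximal, that is, tangent to itself, and
any other cusps are small. Then $|\zeta|=1$ for some pair, and non-zero
vectors of $P$ have length at least one. The area $A$ of $\C/P$ satisfies
\begin{equation}\label{cusp}
A\ge2\sqrt3
\end{equation}
by \cite{GHMTY}, whatever the number of cusps. Define the {\it cusp polygon}
$Q$ to be the convex hull of the points $\pm\zeta,\pm i\zeta$, taken over all
pairs in $\Gamma\infty$. It lies in the unit disc and contains a square
inscribed in the unit circle.

\section{Counting slopes.}

We first show that $Q$ cannot nearly fill the disc unless the cusp is large.

\begin{lemma}\label{area}
$\area(Q)/A\le\sqrt{2/3}$.
\end{lemma}

\bproof List the orbits of unordered pairs in $\Gamma\infty$ so that
$1=|\zeta_1|\ge|\zeta_2|\ge\cdots$, and put $\rho=0.9$.

Case (1) $|\zeta_3|\ge\rho$. No element of $\Gamma$ exchanges two points, so,
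as in \cite{Ad}, each orbit of pairs gives two $P$-orbits of horoballs of
diameter $|\zeta_j|^2$. Centers of horoballs of types $j$ and $k$ are at least
$|\zeta_j\zeta_k|$ apart. So $\C/P$ contains two discs of radius $0.5$ and four
of radius $0.4$, with disjoint interiors.

We apply the classical averaging argument for packings by discs of comparable
size \cite{Bl}. The power diagram of the discs divides the torus into six
convex polygons, each containing its disc, with at most six sides on average.
An $n$-gon containing a disc of radius $r\in\{0.4,0.5\}$ has area at least
$$r^2n\tan(\pi/n)\ \ge\ 2\sqrt3\,r^2-(n-6)/40 .$$
The left side is convex in $n$, so this inequality need only be checked for
$n=5,6,7$. Summing gives $A\ge1.14\cdot2\sqrt3$, and $\pi/1.14<2\sqrt2$.

Case (2) $|\zeta_3|<\rho$. Now $Q$ lies in the convex hull of the disc of
radius $\rho$ and two squares inscribed in the unit circle. The vertices of
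the squares are separated alternately by angles $\beta\le\pi/4$ and
$\pi/2-\beta$. Put $\omega=2\arccos\rho>\pi/4$. If $\pi/2-\beta\le\omega$, the
hull is an octagon of area $2(\sin\beta+\cos\beta)\le2\sqrt2$. Otherwise its
area is
$$2\sin\beta+4\rho\sqrt{1-\rho^2}+2\rho^2(\pi/2-\beta-\omega).$$
This is largest when $\cos\beta=\rho^2$, and is then less than
$2.82<2\sqrt2$. Now use (\ref{cusp}). \eproof

\begin{lemma}\label{lattice}
For $r\ge2$, the number of pairs $\pm\alpha$ of primitive vectors of $P$ in
$rQ$ is
$$\frac{3}{\pi^2}\,\frac{\area(Q)}{A}\,r^2+O(r\log r),$$
with an absolute implied constant.
\end{lemma}

\bproof The vectors of a reduced basis of $P$ have length at least one and
meet at an angle between $\pi/3$ and $2\pi/3$. In these coordinates $sQ$ is a
convex set of diameter $O(s)$. It therefore contains $s^2\area(Q)/A+O(s)$
non-zero lattice points if $s\ge1$, and it contains none if $s<1$. Apply
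M\"obius inversion with $s=r/d$, $1\le d\le r$. \eproof

\section{Bounds for hyperbolic manifolds.}

\begin{theorem}\label{hyp}
Suppose that $M$ is hyperbolic, or more generally that the piece of its
Jaco-Shalen-Johannson decomposition containing $\partial M$ is hyperbolic.
Then
$$N_M(g)\le\frac{36\sqrt6}{\pi^2}\,g^2+O(g\log 2g),$$
with an absolute implied constant.
\end{theorem}

This rests on the next inequality. With the unit disc in place of $Q$, it
follows from the length bound of Agol \cite[Theorem 5.1]{Ag} and Lackenby
\cite{La}.

\begin{theorem}\label{dir}
Let $S$, $T$ and $Q$ be as in Section 2. Let $F$ be a compact connected
orientable surface with $\partial F\neq\emptyset$ and $\chi(F)<0$, mapped
properly and $\pi_1$-injectively to $S$. Then for every real linear function
$\varphi$ on $\C$,
$$\sum_c|\varphi(c)|\le6\,|\chi(F)|\,\max_Q\varphi ,$$
where $c$ runs over the boundary curves of $F$ on $T$.
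\end{theorem}

\bproof We may take $\varphi(z)={\rm Re}(e^{-i\theta}z)$. Then
$\kappa=\max_Q\varphi\ge1/\sqrt2$. Shrink the other cusps until
$\lambda(p,q)\ge\sqrt2$ whenever $p\notin\Gamma\infty$.

Each boundary line of the universal cover of $F$ determines a parabolic point.
Distinct lines give distinct points, since their stabilizers in the free group
$\pi_1F$ do not commute. So every essential arc in $F$ has a lambda length,
which we denote by the same letter as the arc. Choose an ideal triangulation
of ${\rm int}(F)$ minimizing $\sum abc$, the sum being over its $2|\chi(F)|$
triangles, with sides $a,b,c$. In each triangle put
$$\sigma_c=\frac{a^2+b^2-c^2}{abc},$$
and similarly for the other sides. An edge $e$ receives two such numbers
$\sigma_e,\sigma_e'$, whose sum is the simplicial coordinate of \cite{Pe}. We
claim that
\begin{equation}\label{del}
\sigma_e+\sigma'_e\ge0 .
\end{equation}
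This is clear for the inner edge of a self-folded triangle. Otherwise $e$ is a
diagonal of a quadrilateral with consecutive sides $a,b,c,d$, separating $a,b$
from $c,d$. Let $f$ be the other diagonal. Minimality and
Lemma~\ref{lambda}(2) give
$$e^2(ab+cd)\le ef(ad+bc)\le(ac+bd)(ad+bc)=cd(a^2+b^2)+ab(c^2+d^2),$$
which is (\ref{del}).

If a lifted triangle has vertices $p,q,r$, its corner at $p$ has the vector
$v=[q,r]_p$. The corner opposite $a$ has $|v|=a/(bc)=(\sigma_b+\sigma_c)/2$.
Give a corner the {\it weight} $|\varphi(v)|/|v|$ if $p\in\Gamma\infty$, and
weight zero otherwise. Let $w_e$ be the mean of the weights at the two ends of
the side $e$ of the triangle. The class of a boundary curve on $T$ is the sum
of the corner vectors around it. Hence $\sum|\varphi(c)|$ is at most the sum
over all triangles of $\sum_e\sigma_ew_e$.

If both ends of $e$ lie in $\Gamma\infty$, take $\zeta$ from
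Lemma~\ref{lambda}(3) and put $\gamma_e=\max_k\varphi(i^k\zeta)/|\zeta|$.
Otherwise put $\gamma_e=1$. In either case
\begin{equation}\label{gam}
1/\sqrt2\le\gamma_e\le1,\qquad \gamma_e\le\kappa e,\qquad w_e\le\gamma_e .
\end{equation}
Only the last inequality needs comment. Write the two weights as
$\cos\psi_1,\cos\psi_2$, where $\psi_j\equiv\arg v_j-\theta$ modulo $\pi$ and
$|\psi_j|\le\pi/2$. Their mean is at most $\cos\frac12(\psi_1+\psi_2)$, and
$\frac12(\psi_1+\psi_2)\equiv\arg\zeta-\theta$ modulo $\pi/2$ by
Lemma~\ref{lambda}(3).

For a triangle with $a\le b\le c$ put $D=3-a\sigma_a-b\sigma_b-c\sigma_c$.
Expanding gives Schur's inequality, in the form
$$abc\,D=a(b-a)(c-a)+(c-b)^2(b+c-a)\ge0 .$$
We claim that
\begin{equation}\label{tri}
\sum_e\sigma_ew_e\le\sum_e\sigma_e\gamma_e+\kappa D .
\end{equation}
If $\sigma_c\ge0$ this follows from (\ref{gam}). Suppose that
$\sigma_c=-x<0$. Then $\sigma_a,\sigma_b\ge x$, and $w_c=w_a+w_b-w$, where
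$w\le1$ is the weight opposite $c$. So
\begin{align*}
\sum_e\sigma_ew_e&=(\sigma_a-x)w_a+(\sigma_b-x)w_b+xw\\
&\le\sum_e\sigma_e\gamma_e+x(1+\gamma_c-\gamma_a-\gamma_b)
\le\sum_e\sigma_e\gamma_e+(2-\sqrt2)x .
\end{align*}
Since $a\ge1$ and $5/(6\sqrt2)>2-\sqrt2$, it is enough to show that
$abc\,D\ge\frac56a(c^2-a^2-b^2)$. This inequality is homogeneous, so we may
put $a=1$, $b=1+s$, $c=1+s+t$ with $s,t\ge0$. The difference of its two sides
is
$$\Big(t^3+\frac{t^2}6-\frac{5t}3+\frac56\Big)
+s\Big(s+2t^2-\frac{2t}3\Big).$$
As $t^3\ge\frac43t-\frac{16}{27}$, the first term is at least
$\frac16(t-1)^2+\frac2{27}$. The second is at least
$s(s-\frac1{18})\ge-\frac1{1296}$. This proves (\ref{tri}).

Summing (\ref{tri}) over the triangles, and using (\ref{del}) and (\ref{gam}),
$$\sum_c|\varphi(c)|\le6\kappa|\chi(F)|
+\sum_e(\gamma_e-\kappa e)(\sigma_e+\sigma'_e)\le6\kappa|\chi(F)|.$$
\eproof

{\bf Proof of Theorem~\ref{hyp}.} Let $F$, $\alpha$ and $m$ be as in
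Lemma~\ref{genus}. Homotop $F$ to meet the decomposition tori in as few curves
as possible. The pieces of $F$ are then $\pi_1$-injective, and none is a disc,
or an annulus homotopic into the boundary of its piece of $M$. In particular
those in hyperbolic pieces have $\chi<0$. Apply Theorem~\ref{dir} to the
pieces meeting $\partial M$. We get $m|\varphi(\alpha)|\le6gm\max_Q\varphi$ for
all $\varphi$, so $\alpha\in6gQ$. Lemmas~\ref{area} and~\ref{lattice} finish
the proof. \eproof

\section{Bounds for Haken manifolds.}

\begin{theorem}\label{haken}
There is a constant $C$ such that $N_M(g)\le9g^2+2g+C$ for every compact,
orientable, irreducible $M$ with torus boundary and every $g\ge1$. If the
Jaco-Shalen-Johannson piece containing $\partial M$ is Seifert fibered, we can
take $C=2$.
\end{theorem}

The division into cases below, and the use of the Euler characteristics of the
base orbifolds, follow \cite{Zh} and \cite{LQW}. Two things remove the
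dependence on $M$. We measure curves by real linear functions instead of by a
reference surface, and we offset the number of neighboring pieces against the
Euler characteristic of the base.

\bproof Let $S$ be the piece containing $T_0=\partial M$. Since
$36\sqrt6/\pi^2<9$, Theorem~\ref{hyp} lets us assume that $S$ is Seifert
fibered. If $S=M$ there are at most two boundary slopes
\cite[Section 2]{LQW}. So let $T_1,\dots,T_k$, $k\ge1$, be the other boundary
tori of $S$, and let $f_j\in H_1(T_j)$ be the fiber. Let $-\xi$ be the Euler
characteristic of the base orbifold. Then $\xi\ge1/2$ and $\xi\ge k-1$, so
\begin{equation}\label{xi}
k\le2\xi .
\end{equation}

Let $F$, $\alpha$, $m$ be as in Lemma~\ref{genus}, with
$n=\alpha\cdot f_0>0$. This leaves out two slopes. Position $F$ as in the proof
of Theorem~\ref{hyp}. In a Seifert piece with hyperbolic base, each piece of
$F$ is properly homotopic to a vertical annulus or to a horizontal surface
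\cite{Ha}. The horizontal pieces in $S$ cover the base with total degree
$u=mn$. So the part of $F$ outside $S$ has Euler characteristic $-b$, where
$$0\le b=|\chi(F)|-\xi u\le m(g-\xi n).$$
Orient each curve $c$ of these horizontal pieces on $T_j$ so that
$c\cdot f_j>0$, and let $v_j\in H_1(T_j)$ be their sum. Thus $v_j\cdot f_j=u$
and $v_0=m\alpha$. For $j\ge1$ we choose a linear function $\eta_j$ on
$H_1(T_j;\R)$, independent of $F$, with $\eta_j(f_j)=1$. The choice depends on
the piece $S'$ across $T_j$.

Case (1) $S'$ is hyperbolic. In the metric of its maximal cusp at $T_j$, let
$\eta_j(z)=\langle z,f_j\rangle/|f_j|^2$. Since $|f_j|\ge1$,
Theorem~\ref{dir} gives $|\eta_j(v_j)|\le6b$.

In the remaining cases we name a slope $f'\ne\pm f_j$ and put
$\eta_j(z)=(z\cdot f')/(f_j\cdot f')$. Then
$|\eta_j(v_j)|\le\sum|c\cdot f'|$, summed over all curves of $F$ on $T_j$.

Case (2) $S'\ne S$ is Seifert fibered with hyperbolic base. Let $f'$ be its
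fiber. The base has Euler characteristic at most $-1/6$, so
$|\eta_j(v_j)|\le6b$.

Case (3) $S'=S$. Let $f'$ be the fiber on the other side. Then
$|\eta_j(v_j)|\le u$.

Case (4) $S'$ is the twisted $I$-bundle over the Klein bottle. Let $\tau$ be
the involution of $T_j$ exchanging the ends of the $I$-fibers, and let
$f'=\tau f_j$. The two slopes preserved by $\tau$ are fibers of Seifert
fibrations of $S'$, so $f'\ne\pm f_j$. The pieces of $F$ in $S'$ are annuli
joining classes $c$ and $\pm\tau c$. Hence
$|\eta_j(v_j)|\le\sum|c\cdot f_j|=u$.

Next we show that there is a linear function $\eta_0$ on $H_1(T_0;\R)$,
independent of $F$, with $\eta_0(f_0)=1$ and
\begin{equation}\label{sum}
\sum_{j=0}^k\eta_j(v_j)=0 .
\end{equation}
Start with any $\eta_0$ satisfying $\eta_0(f_0)=1$. Write
$v_j=us_j+\eta_j(v_j)f_j$, where $\eta_j(s_j)=0$ and $s_j\cdot f_j=1$.
Reversing $f_j$ reverses both $\eta_j$ and $v_j$, so does not change
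$\eta_j(v_j)$. If the base is orientable, we may therefore suppose that all
$f_j$ represent the same non-zero class $f\in H_1(S;\R)$. Then $\sum v_j$
bounds the horizontal pieces, so $\big(\sum\eta_j(v_j)\big)f=-u\sum s_j$. Thus
$\sum\eta_j(v_j)=eu$ for a constant $e$ independent of $F$. If the base is not
orientable, the same conclusion follows by passing to its orientation double
cover, where each term occurs twice. Subtracting $e(z\cdot f_0)$ from
$\eta_0(z)$ gives (\ref{sum}).

Let $k_1$ of the tori fall under Cases (1) and (2), and $k_2$ under Cases (3)
and (4). Put $U=g/\xi$. Dividing (\ref{sum}) by $m$, we find
$$1\le n\le U,\qquad|\eta_0(\alpha)|\le6k_1g(1-n/U)+k_2n .$$
Write $\alpha=ns+yf_0$ in an integral basis. For each $n$, the integer $y$ is
confined to an interval of length $L_n=12k_1g(1-n/U)+2k_2n$. This leaves at
most $L_n+1$ choices, and at most $L_n/2+1$ if $n$ is even, since $y$ is then
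odd. The function $\max(1-n/U,0)$ is convex and non-increasing, with integral
$U/2$ over $[0,\infty)$. So its sum over the odd positive integers is at most
$U/4$, as is its sum over the even ones. By (\ref{xi}), $U\le kU\le2g$. The
number of slopes $\alpha$ is therefore at most
$$12k_1g\cdot\frac{3U}8+k_2U(U+1)+U\ \le\ \frac92\,g\,kU+U\ \le\ 9g^2+2g .$$
\eproof

\section{Asymptotics for hyperbolic manifolds.}

In this section $M$ is hyperbolic. Let $F$ be an essential surface, whose
boundary curves may now have several slopes. Define a subset of
$H_1(\partial M;\R)$ by
$$Z(F)=\Big\{\frac1{|\chi(F)|}\sum_{c\subset\partial F}s_c\,c\ :\
|s_c|\le1\Big\},$$
and let $B$ be the closed convex hull of all the $Z(F)$. Its support function
is
$$h(\varphi)=\sup_F\frac1{|\chi(F)|}\sum_{c\subset\partial F}|\varphi(c)| .$$
Theorem~\ref{dir} says that $B\subset6Q$. Since all slopes occur, $B$ has
interior. So $B$ is the unit ball of a norm $\|\cdot\|$. Let $g(\alpha)$ be the
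least genus of an essential surface with boundary slope $\alpha$.

\begin{theorem}\label{asym}
For $\alpha\ne\alpha_0$ we have $\max(g(\alpha),1)\ge\|\alpha\|$. Conversely,
let $\epsilon>0$. For all but finitely many primitive $\alpha$ there is an
essential surface of genus at most $(1+\epsilon)\|\alpha\|$ with exactly two
boundary curves, representing $\alpha$ and $-\alpha$.
\end{theorem}

Normalize area so that $H_1(\partial M)$ has covolume one. Primitive vectors
have density $6/\pi^2$, so with Lemma~\ref{area} we obtain:

\begin{corollary}\label{count}
$\displaystyle\lim_{g\to\infty}\frac{N_M(g)}{g^2}=\frac3{\pi^2}\area(B)$, and
$0<\area(B)\le12\sqrt6$.
\end{corollary}

Like Baker and Cooper \cite{BC}, we cut and cross join covers of
quasi-Fuchsian surfaces and remove unwanted boundary curves by tubing. Related
constructions appear in \cite{MZ}. The additional work here is to reach every
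long primitive class while wasting almost no Euler characteristic.

We use the following known results.
\begin{enumerate}
\item[(a)] An essential surface is geometrically finite or is a virtual fiber
(Thurston and Bonahon \cite{Bo}). In the first case, repeatedly cutting along
simple accidental parabolics divides it into quasi-Fuchsian surfaces.
\item[(b)] Every slope is the boundary slope of a quasi-Fuchsian surface
\cite[Theorem 1.2]{CF}.
\item[(c)] The group of a cusped hyperbolic 3-manifold has a finite index
subgroup mapping onto a free group of rank two \cite{CLR}. Each of its
geometrically finite subgroups is a retract of a finite index subgroup
(\cite{Wi} with \cite{CDW}).
\item[(d)] The fibered classes are the rational classes in the open cones over
certain top-dimensional faces of the Thurston norm ball \cite{Th2}. The
closure of such a cone is dual to the cone generated by the closed orbits of
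the pseudo-Anosov suspension flow (Fried \cite{Fr}; see \cite{Ld} for
manifolds with boundary).
\item[(e)] In a free group, finitely generated subgroups and products of two
such subgroups are closed in the profinite topology \cite{Hl}, \cite{Ni}.
\end{enumerate}

\begin{lemma}\label{qf}
The quasi-Fuchsian surfaces with an even number of boundary curves suffice in
the definition of $B$. Their boundary curves generate $H_1(\partial M)$.
\end{lemma}

\bproof Finite covers do not change $Z(F)$. If $F$ has an odd number of
boundary curves, any given one lifts to some connected double cover, and that
cover has an even number. So we can ignore parity.

Let $h'$ be the support function defined by quasi-Fuchsian surfaces. Cutting
as in (a) preserves $\chi$ and keeps the old boundary curves, so
$\sum|\varphi(c)|\le h'(\varphi)|\chi(F)|$ for geometrically finite $F$.

For a finite cover $M'$ and $\xi\in H_2(M',\partial M';\R)$, let $x(\xi)$ be
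the Thurston norm. Let $y(\xi)=\sum_T|\varphi(\partial_T\xi)|$, where
$\partial_T\xi$ is the boundary of $\xi$ on the torus $T$, projected to
$\partial M$. If $\xi\ne0$ is rational and not fibered, represent a multiple by
a norm minimizing surface with no null-homologous union of components. An
embedded non-separating virtual fiber is a fiber, and all other components
would be parallel to it. So every component is geometrically finite, and
$y(\xi)\le h'(\varphi)x(\xi)$.

To prove $h=h'$, we need the same inequality when $\xi$ is the class of a
fiber. By (c) we may assume that $M'$ maps onto a wedge of two circles,
surjectively on $\pi_1$. Let $\Sigma$ be the preimage of a regular value. By
(d) the closed orbits span $H_1(M';\R)$, so we can choose one, $\gamma$, and
orient $\Sigma$ so that $\gamma\cdot\Sigma<0$. The wedge has connected cyclic
covers of every degree $d$ to which the image of $\gamma$ lifts. In the
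corresponding cover of $M'$, the preimage of $\Sigma$ consists of $d$ copies
of $\Sigma$. One of them, $\Sigma_d$, has negative intersection number with a
lift $\gamma_d$ of $\gamma$.

Let $\xi_d$ be the pullback of $\xi$ and put $k=\gamma\cdot\xi$. Then
$\xi_d+k[\Sigma_d]$ is not positive on $\gamma_d$. By (d), some rational class
$\xi_d+t[\Sigma_d]$ with $0<t\le k$ lies on the boundary of the fibered cone,
and so is not fibered. On this class $x=d\,x(\xi)+O(1)$ and
$y=d\,y(\xi)+O(1)$. Let $d\to\infty$.

For the last statement, choose a loxodromic element with both fixed points
inside a fundamental parallelogram of $P$. By Klein's combination theorem, a
high power of it generates with $P$ a geometrically finite group $P*\Z$. By
(c) the group of some finite cover $M'$ retracts to $P*\Z$. So $M'$ has a
boundary torus $T$ of degree one over $\partial M$ for which
$\partial_T:H_2(M',\partial M';\mathbb Q)\to H_1(T;\mathbb Q)$ is onto and has
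non-zero kernel. The preimage of any primitive class $\alpha$ contains a
rational line. No fibered cone contains a line, so there is a non-fibered
rational class on it. The corresponding surface is geometrically finite and
embedded, and has a boundary curve $\pm\alpha$ on $T$. Now apply (a). \eproof

Identify $M$ with the complement of a small open horocusp in $\HH/\Gamma$, and
let $X\subset\HH$ be its preimage. For $Y\subset\HH$ put $Y^0=Y\cap X$. A
proper surface $F$ in $M$ has a {\it completion} $\hat F$, obtained by adding
vertical rays over $\partial F$. An {\it $L$-sheet} is a connected, properly
embedded, piecewise smooth surface $Y\subset\HH$, vertical inside the
horoballs, whose path metric satisfies $d_Y\le Ld+L$.

Given finitely many quasi-Fuchsian surfaces, we represent each by a surface
embedded in a neighborhood of its convex core and totally geodesic far out in
the cusps, and then shrink the horocusp. The lifts of the completions are
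$L$-sheets for some $L$. We call them {\it planes}. A plane meets a horoball in
at most one vertical half-plane, standing on a Euclidean line.

\begin{lemma}\label{two}
Let $\Pi_1,\Pi_2$ be oriented transverse planes which enter a common horoball,
and which cover surfaces having no slope in common. Let $H_1,H_2$ be the
covering groups, $K=H_1\cap H_2$ and $J=\Pi_1\cap\Pi_2$. Then $K$ is a convex
cocompact free group, possibly trivial, and $J^0/K$ is compact. Oriented cut
and paste along $J$ produces two embedded $K$-invariant surfaces $Y^+,Y^-$, and
for some $L$ all their components are $L$-sheets.
\end{lemma}

\bproof The group $K$ is geometrically finite, being an intersection of
geometrically finite subgroups \cite{SS}. It has no parabolics since the slopes
differ.

For any $r$, the set of points within $r$ of both $\Pi_1^0$ and $\Pi_2^0$ is
compact modulo $K$. Indeed, there is a compact set $D$ such that each of these
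points lies in $h_1D\cap h_2D$ for some $h_i\in H_i$. There are finitely many
possibilities for $h_1^{-1}h_2$, and each determines $h_1$ up to left
multiplication by $K$. In particular $J^0/K$ is compact. In a horoball entered
by both planes, they cross along a vertical ray at one of finitely many
angles. It follows that all points within $r$ of both $\Pi_1$ and $\Pi_2$ are
within a bounded distance of $J$.

Write $\Pi_i$ as the oriented boundary of a closed region $U_i$. Then
$Y^+=\partial(U_1\cup U_2)$ and $Y^-=\partial(U_1\cap U_2)$. Each component $Y$
contains a component of $J$, so there are finitely many up to $K$. Fix one,
with stabilizer $K_Y\subset K$. The surface $Y^0/K_Y$ is a component of the
result of cutting and pasting $\Pi_1^0/K$ and $\Pi_2^0/K$ along a compact
1-manifold. So its fundamental group is finitely generated, and so is the
quotient $K_Y$. Hence $K_Y$ is undistorted in the free group $K$, and its
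orbits are quasi-isometrically embedded in $\HH$. As $K_Y$ is cocompact on
$J^0\cap Y$, we get a linear bound for $d_Y$ in terms of $d$ on that set. This
extends to $J\cap Y$. Two points on the same vertical ray are joined along it,
and otherwise each point is within $d$ of the base of its ray, because a
horoball contains at most one ray of $J$.

Now let $x,y\in Y$. If they lie in the same plane, join them by a shortest
path in that plane. It stays in $Y$ before its first and after its last
meeting with $J$, and we replace the middle part using the bound just proved.
If they lie in different planes, take $o\in J$. The triangle $oxy$ is thin and
the planes are quasiconvex, so some point of the geodesic $[x,y]$ is close to
both planes, and hence to $J$. So each of $x,y$ can be joined to $J$, within
its own plane, by a path of length $O(d(x,y)+1)$. These paths first meet $J$
in $J\cap Y$, and we conclude as before. \eproof

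\begin{lemma}\label{local}
For each $L\ge1$ there is an $R$ with the following property. Let $f:G\to M$
be a proper, piecewise smooth immersion of a compact connected orientable
surface. Suppose that
\begin{enumerate}
\item each boundary curve lifts to an $L$-bilipschitz line in a horosphere;
\item for each $x\in G$ there are an $L$-sheet $Y$, a point $y\in Y$, and a
continuous map $j$ from the open $R$-ball about $y$ in $Y$ to $\hat G$, such
that $j(y)=x$ and $f\circ j$ is the projection to $\HH/\Gamma$.
\end{enumerate}
Let $\tilde G$ be the cover of $\hat G$ corresponding to $\ker f_*$. Then the
lift $\tilde f:\tilde G\to\HH$ is injective and is a quasi-isometric
embedding, and distinct boundary lines of $\tilde G^0$ lie on distinct
horospheres.
\end{lemma}

\bproof Give $\tilde G$ the induced path metric. Let $\sigma$ be a shortest
path in it, of length at most $R/3$, whose endpoints have images at distance
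$d$. We claim that $\tilde f$ is injective on $\sigma$ and that
${\rm length}(\sigma)\le Ld+L$.

Suppose that $\sigma$ contains a point $\tilde x$ over $x\in G$. The map $j$
lifts to a map $\tilde j$ into $\tilde G$ with $\tilde j(y)=\tilde x$, and
after translating $Y$ we may assume that $\tilde f\tilde j$ is the inclusion.
So $\tilde j$ is injective, open and length preserving. By lifting paths we
see that it identifies the $R$-balls about $y$ and $\tilde x$. A shortest path
in $Y$ between the ends of $\tilde f\sigma$ stays in this ball, and the claim
follows. If there is no such $\tilde x$, then $\sigma$ lies in the vertical
half-plane over an $L$-bilipschitz line. This half-plane is
$L$-bilipschitz embedded, by the distance formula
$\sinh(d/2)=\sqrt{|z-z'|^2+(t-t')^2}/(2\sqrt{tt'})$. This proves the claim.

By the local-to-global principle for quasigeodesics
\cite[Chapter 3]{CDP}, there is an $L'$ depending only on $L$ such that, once
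$R$ is large enough, $d_{\tilde G}\le L'd+L'$ everywhere. Take also $R>3L'$.
Two points with the same image are then within $R/3$ of each other, and so
coincide. Finally, vertical rays over distinct boundary lines diverge in
$\tilde G$, so their images cannot be asymptotic. \eproof

The next lemma uses Freedman tubing. That long tubes preserve injectivity is
well known \cite{CL}, \cite{Wu}; we include a proof of the form we need.

\begin{lemma}\label{tube}
Let $G$ be a compact oriented surface in $M$, each of whose components has
boundary and satisfies the hypotheses of Lemma~\ref{local}. Suppose that the
boundary curves are divided into pairs with opposite classes, one pair being
$\alpha,-\alpha$ with $\alpha\ne\alpha_0$ primitive. Then there is an essential
surface with boundary $\alpha,-\alpha$ and genus at most $-\chi(G)/2$.
\end{lemma}

\bproof By Lemma~\ref{local}, each component of $G$ embeds in the cover of $M$
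given by the image of its fundamental group. Compress it there as far as
possible and discard closed components. This keeps the boundary and does not
increase $-\chi$. By the loop theorem, the components of the resulting surface
$G_1$ are $\pi_1$-injective.

Let $\Pi\subset X$ be a lift of a component of $G_1$. Its boundary lines are
among those of some $\tilde G^0$, so they determine distinct parabolic points,
which we call the {\it vertices} of $\Pi$. In particular $G_1$ contains no
annuli. Since $\tilde G$ is quasiconvex, the geodesic from a vertex $p$ to any
other vertex stays uniformly close to $\tilde G$. Looking at a fixed large
height in the chart at $p$, we see that all other vertices lie in a strip of
bounded width about the boundary line at $p$.

Join each pair of boundary curves other than $\alpha,-\alpha$ by an immersed
annulus in $\partial M$. Let it wind around so many times that the strips
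belonging to its two ends are more than $2$ apart. The universal cover of a
component of the new surface is a tree of lifts $\Pi$, joined by bands.
Consider a path $\Pi_0,\dots,\Pi_k$ in this tree without backtracking, $k\ge1$,
and let $p_i$ be the vertex at which $\Pi_{i-1}$ is joined to $\Pi_i$. Choose
any vertices $p_0\ne p_1$ of $\Pi_0$ and $p_{k+1}\ne p_k$ of $\Pi_k$. Then
$p_i\neq p_{i+1}$, and
$$|[p_{i-1},p_{i+1}]_{p_i}|>2\qquad(1\le i\le k).$$
We show by induction that $p_0\ne p_i$ and $|[p_0,p_{i-1}]_{p_i}|<1$ for
$1\le i\le k+1$. This is trivial for $i=1$. If it holds for $i$, then
$|[p_0,p_{i+1}]_{p_i}|>1$. So $p_0\ne p_{i+1}$, and
$|[p_0,p_i]_{p_{i+1}}|<1$ by Lemma~\ref{lambda}(3).

Thus $p_0$ is not a vertex of $\Pi_k$. A covering transformation with trivial
image in $\Gamma$ must therefore preserve $\Pi_0$, and hence is trivial. So
the tubed surface is $\pi_1$-injective. Push the annuli into the interior,
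round the corners and discard closed components. Since $\alpha\ne\alpha_0$,
both remaining boundary curves lie on one component. It has
$0<-\chi\le-\chi(G)$, as required. \eproof

{\bf Proof of Theorem~\ref{asym}.} In the notation of Lemma~\ref{genus},
$m\alpha/|\chi(F)|\in B$, so $\|\alpha\|\le g$. This is the first statement.

By compactness of the unit circle, it suffices to prove the second for a
sequence of primitive classes $\alpha$ with $\|\alpha\|\to\infty$ and
$\alpha/\|\alpha\|\to v$. We construct surfaces of genus at most
$(1+2\epsilon+o(1))\|\alpha\|$.

{\it Step 1: choosing the surfaces.} The point $v/(1+\epsilon)$ is interior to
$B$. By Lemma~\ref{qf} there are finitely many surfaces $F_j$ of the kind
described there, and numbers $t_j>0$, with
$$v=\sum_j\sum_{c\subset\partial F_j}s_c\,c,\qquad|s_c|\le t_j,\qquad
\sum_jt_j|\chi(F_j)|\le1+\epsilon .$$
Choose the $s_c$ to minimize $\sum|s_c|$, and orient the curves so that
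$s_c\ge0$. These orientations need not come from one of $F_j$. Call $c$
{\it active} if $s_c>0$. By minimality no non-trivial non-negative combination
of active curves vanishes. So there is a linear function $\varphi$ positive on
all of them, and hence on $v$, and we may take its kernel to be irrational.
Replacing $F_j$ by several copies, with weights adding up to $t_j$, we may
assume that each $s_c$ is $0$ or $t_j$. Then $v=\sum t_jz_j$, where $z_j$ is
the sum of the active curves of $F_j$.

Using Lemma~\ref{qf} and (b), add finitely many {\it auxiliary} surfaces $F_j$
to the list, with $t_j=0$. Each has an even number of boundary curves and a
single active one $z_j$, oriented so that $\varphi(z_j)>0$. We choose them so
that these $z_j$ generate $H_1(\partial M)$ and span a cone with $v$ in its
interior. Finally, by (b), take a quasi-Fuchsian surface $W$, with an even
number of boundary curves, whose boundary slope occurs on no $F_j$. Make it
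transverse to the $F_j$, and fix a curve $w\subset\partial W$ oriented so that
$\varphi(w)>0$.

For each active curve $c\subset\partial F_j$, choose planes $\Pi_1,\Pi_2$ over
$F_j$ and $W$ having boundary lines $\ell_1,\ell_2$ over $c$ and $w$ in a
common horosphere. Orient the planes to induce the chosen orientations on
these lines, and apply Lemma~\ref{two}. Call the endpoints of $J^0$
{\it crossings}, and call $\ell_1\cap\ell_2$ the {\it principal} crossing. A
boundary line of $\Pi_i^0$ contains at most one crossing.

Choose $L$ so that all planes, and all components of the surfaces $Y^\pm$
just obtained, are $L$-sheets. Enlarge it so that a polygonal line is
$L$-bilipschitz if its directed edges all point along active curves or $w$, or
if they all point along two non-parallel boundary curves of our surfaces, each
with one fixed orientation. This is possible because there are finitely many
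such sets of directions, each contained in an open half-plane. Take $R$ from
Lemma~\ref{local} and put $R'=Re^R$.

{\it Step 2: covers containing the intersections.} On each $F_j$ and on $W$,
choose disjoint arcs joining the boundary curves in pairs. For each active
curve $c$ take a parallel copy $a_1$ of the arc ending on $c$, and a parallel
copy $a_2$ of the arc ending on $w$, all these copies being disjoint.

Fix $c$, and let $E_i$ be the closed $2R'$-neighborhood of $J^0$ in $\Pi_i^0$.
Lift $a_i$ to an arc $\tilde a_i$ starting on $\ell_i$. If we start far enough
along $\ell_i$, then $\tilde a_i$ misses $E_i$, because $E_i/K$ is compact and
$K$ meets the stabilizer of $\ell_i$ trivially. We can also arrange that
$\tilde a_i$ ends on a line with no crossing. For as we move along $\ell_i$,
the parabolic points at the far ends of the lifts converge to the parabolic
point of $\ell_i$. That point lies in the domain of discontinuity of the convex
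cocompact group $K$, so the finitely many $K$-orbits of parabolic points which
carry crossings do not accumulate there.

By (e) there is a finite cover of $F_j$ (for $i=1$) or of $W$ (for $i=2$),
covered by $\Pi_i^0/K$, such that
\begin{enumerate}
\item the compact set $(E_i\cup K\tilde a_i)/K$ embeds in it;
\item the finitely many boundary lines of $\Pi_i^0/K$ which contain a crossing
or an end of $\tilde a_i$ go to distinct boundary circles.
\end{enumerate}
The first condition uses separability of $K$, and the second uses separability
of its products with the stabilizers of boundary lines. Call these two covers
the {\it blocks} of $c$, and the image of $J^0$ in each its {\it seam}. The
blocks are now fixed.

{\it Step 3: assembly.} Let $n_j$ be any positive integers. Take the
$n_j$-fold cyclic cover of $F_j$ dual to the pairing arcs. It has exactly one
circle over each boundary curve of $F_j$. For each active
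$c\subset\partial F_j$, cut this cover along a lift of $a_1$, cut the first
block of $c$ along $\tilde a_1$, and cross join. In the same way attach all the
second blocks to a single copy of $W$. We obtain covers $F_j^*$ and $W^*$, in
which the sets $E_i/K$ are still embedded and are pairwise disjoint.

Each cross join merges two distinct circles of a block into the circles already
present. One of the two carries the principal crossing and the other carries
none. So over each active $c\subset\partial F_j$ there is a circle of degree
$n_j+{\rm const}$ whose only crossing is the principal one. Over $w$ there is a
circle containing all the principal crossings and no others. Every other circle
has at most one crossing.

Now cut and paste $\bigcup F_j^*$ with $W^*$ along each pair of seams, by the
$K$-invariant rule which produced $Y^\pm$. This gives an immersed surface
$G_0$, perhaps disconnected or non-orientable. The circles through principal
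crossings are merged into a single boundary curve, which traverses each in its
chosen direction. Its class, and the Euler characteristic of $G_0$, are
\begin{equation}\label{class}
z_0+\sum_jn_jz_j\qquad\mbox{and}\qquad\chi_0+\sum_jn_j\chi(F_j),
\end{equation}
where $z_0$ and $\chi_0$ do not depend on the $n_j$. Any other boundary curve
is either straight, or runs once around each of two non-parallel straight
circles. By the choice of $L$, the first hypothesis of Lemma~\ref{local} holds.

So does the second. A path of length less than $R$ starting in $X$ projects
vertically to a path of length less than $R'$ in $X$. If $x$ is farther than
$R'$ from the seams, we take for $Y$ a plane, and for $j$ its covering map to
the completion of $F_j^*$ or $W^*$. Otherwise $x$ is the image of a point $y$
of some $Y^\pm$ within $R'$ of $J^0$. The $R$-ball about $y$ then lies over
$E_1\cup E_2$, and $j$ is the quotient by $K$.

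Let $G$ be the orientation double cover of $G_0$ with its closed components
removed. Sheets are orientable, so the maps $j$ lift to $G$. The boundary
curves of $G$ come in pairs with opposite classes. Every closed component met
a seam, so the number removed is bounded, and
$-\chi(G)\le-2\chi(G_0)+O(1)$. If the class in (\ref{class}) is $\alpha$, then
Lemma~\ref{tube} gives an essential surface with boundary $\alpha,-\alpha$ and
genus at most $\sum n_j|\chi(F_j)|+O(1)$.

{\it Step 4: choosing the degrees.} Write $v=\sum r_jz_j$, summing over the
auxiliary surfaces, with all $r_j>0$. Choose $\delta\in(0,1)$ with
$\delta\sum r_j|\chi(F_j)|\le\epsilon$. For the original surfaces put
$n_j=\lceil(1-\delta)t_j\|\alpha\|\rceil$. What remains to be realized in
(\ref{class}) is an integral class $\delta\|\alpha\|v+o(\|\alpha\|)$. Since the
auxiliary $z_j$ generate the lattice, this class is $\sum n_jz_j$ for integers
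$n_j=\delta r_j\|\alpha\|+o(\|\alpha\|)$, which are eventually positive. The
genus is then at most $(1+2\epsilon+o(1))\|\alpha\|$. \eproof

\section{The figure eight knot.}

\begin{theorem}\label{eight}
Let $M$ be the exterior of the figure eight knot, with meridian $\mu$ and
longitude $\ell$. Then $\|p\mu+q\ell\|=\max(|p|/4,|q|)$, and
$N_M(g)\sim48g^2/\pi^2$.
\end{theorem}

\bproof We use these facts from \cite{Th1}. There are essential twice
punctured tori with slopes $\pm4$. The interior of $M$ is made of two regular
ideal tetrahedra, with two edges, which we color red and blue. In each
tetrahedron one pair of opposite edges is red, one is blue, and one is
{\it mixed}. The cusp triangulation lifts to a tiling of $\C$ by unit
equilateral triangles, with $\mu=1$ and $\ell=2\sqrt3\,i$.

The punctured tori show that $B$ contains the rectangle $|p|\le4$, $|q|\le1$,
of area $16$. For the reverse inclusion we must prove, for every essential $F$,
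that
\begin{equation}\label{rect}
\sum_{c\subset\partial F}|\varphi(c)|\le4|\chi(F)|
\end{equation}
when $\varphi$ is $\varphi_1={\rm Re}$ or $\varphi_2=(2/\sqrt3)\,{\rm Im}$. We
use combinatorial area, as in \cite{La}. Give the mixed edges of each
tetrahedron the angle $\theta$ and the others the angle $(\pi-\theta)/2$, where
$\theta=\pi/4$ for $\varphi_1$ and $\theta=\pi/2$ for $\varphi_2$. All angles
lie in $[\pi/4,\pi/2]$, and they sum to $2\pi$ around each edge.

Truncate the tetrahedra and make $F$ transverse to them. By a proper homotopy,
minimize first the intersections with the two edges, then those of
$\partial F$ with the sides of cusp triangles, and then the closed curves in
the hexagonal faces. The surface is injective on loops and on arcs
\cite[Lemma 2.1]{HRW}. So by the usual normalization moves, the hexagons cut
$F$ into discs, and no arc in a hexagon has its ends on the same side or on
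adjacent sides.

The boundary of a disc is a cyclic sequence of {\it stops}, joined by arcs in
hexagons. A stop is an arc in a cusp triangle (type $V$) or a point on an edge
(type $E$). Give a stop of type $V$ the value $\pi$, and a stop of type $E$ the
value $\pi$ minus the angle at its edge. The {\it area} of the disc is the sum
of these values minus $2\pi$. The areas add up to $2\pi|\chi(F)|$.

An arc leaving a cusp side of a hexagon is either parallel to an edge or runs
to the opposite edge. Mark the end of the parallel edge on that side in the
first case, and the midpoint of the side in the second. Each stop of type $V$
now has a displacement $v$ between its two marks, with $|\varphi(v)|\le1$. The
displacements along a boundary curve add up to its class. So (\ref{rect})
follows if each disc has area at least $\frac\pi2\sum|\varphi(v)|$.

For discs with four or more stops this is immediate, since each stop has value
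at least $\pi/2$ after we subtract $\frac\pi2|\varphi(v)|$ from those of type
$V$. For the others, note that $\mu$ preserves colors and that each cusp
triangle has vertices of both colors. Hence a side of the tiling is horizontal
exactly when its ends have the same color. The two arcs at a stop of type $E$
lie in different hexagons, which leaves these possibilities.
\begin{itemize}
\item $VV$ or $EEE$. The area and the displacements are zero.
\item $VEE$. The area is one of the angles, so is at least $\pi/4$. The
displacement joins two midpoints, so $|\varphi(v)|\le1/2$.
\item $VVV$. The area is $\pi$. The displacements are the three cusp sides of
a hexagon, exactly one of which is horizontal. So $\sum|\varphi(v)|=2$ for
both functions.
\item $VVE$. The displacements are the two medians issuing from the ends of an
edge $e$ of the tetrahedron, and the area is $\pi$ minus the angle at $e$. If
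$e$ is in the mixed pair, neither median is vertical. The sums for
$\varphi_1,\varphi_2$ are $3/2,\,1$ and the areas are $3\pi/4,\,\pi/2$.
Otherwise exactly one median is vertical. The sums are $3/4,\,3/2$ and the
areas are $5\pi/8,\,3\pi/4$.
\end{itemize}
The inequality holds in every case. So $B$ is the rectangle, and
Corollary~\ref{count} gives the count. \eproof

\end{document}
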